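\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\1}{\mathbf 1}

\title{The Stokes--Einstein exponent of the East model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

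\begin{abstract}
We consider a tracer that walks on the empty sites of the stationary East model on $\Z^d$, and compare its diffusion coefficient $D$ with the spectral gap of the model as the density $q$ of empty sites goes to $0$. In dimension one we prove that $D$ is of order $q^{-2}\gap$, up to multiplicative constants. The previous bounds, due to Blondel, placed $D/\gap$ between $q^2$ and an unspecified negative power of $q$, and simulations had been fitted with exponents between $1.5$ and $1.7$ in place of $2$. In dimension $d\ge2$ we prove that $D=q^{-2/d+o(1)}\gap$. Thus the Stokes--Einstein relation breaks down in every dimension, with exponent $2/d$, and in no dimension is it replaced by a fractional power law.
\end{abstract}

\section{Introduction}

The East model is a kinetically constrained spin model used to describe liquids near the glass transition. Each site of $\Z^d$ is empty or occupied. At rate one it is resampled, and becomes empty with probability $q$, provided that one of its $d$ neighbors in the negative coordinate directions is empty. Small $q$ corresponds to low temperature. The spectral gap is positive for every $q$ [Aldous and Diaconis (2002)], but vanishes faster than any power of $q$:
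\begin{equation}\label{eq:gapasymp}
\log_2\gap^{-1}\sim\frac{\theta^2}{2d}\quad\text{as }q\to0,\qquad\text{where }\theta=\log_2(1/q).
\end{equation}
See Cancrini et al.\ (2008) for $d=1$ and Chleboun, Faggionato and Martinelli (2016) for $d\ge2$.

In an ordinary liquid, the product of the diffusion coefficient of a particle and the relaxation time varies little with temperature. This is the Stokes--Einstein relation, and its failure is a characteristic feature of supercooled liquids. To test it in the East model, Jung, Garrahan and Chandler (2004, 2005) added a tracer which can only jump between neighboring empty sites. Their simulations suggested a fractional law $D\approx\gap^\xi$ with $\xi<1$. Blondel (2015) ruled this out for $d=1$ by proving that
\begin{equation}\label{eq:blondel}
cq^2\gap\le D\le Cq^{-\alpha}\gap
\end{equation}
for some constant $\alpha$. To our knowledge these bounds have not been improved; see Hartarsky and Toninelli (2024), Section 8.6. They leave open whether $D/\gap$ tends to infinity, stays bounded or tends to zero.

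Blondel and Toninelli (2014) proposed that $D/\gap$ diverges like a power of $1/q$, and argued heuristically that the exponent is at most $2$. The value $2$ was disputed on numerical grounds: Jung et al.\ (2013) found $1.5$ or $1.6$, and Kim et al.\ (2017) found $1.7$. For $d\ge2$ the lower bound in \eqref{eq:blondel} is known to hold. Blondel and Toninelli (2014) expected that there is no fractional law in that case either, and left the proof open. Kim et al.\ (2017) observed a violation of the Stokes--Einstein relation up to $d=10$ and suggested that it persists in all dimensions.

We determine the exponent. In dimension one it equals $2$, and the upper and lower bounds match up to constants (Theorem~\ref{th:one}). In dimension $d\ge2$ it equals $2/d$ (Theorem~\ref{th:high}). In both cases the tracer covers the typical distance $q^{-1/d}$ between vacancies in one relaxation time.

The gap itself is not known to this precision, so the proofs compare $D$ with it directly. In dimension one the main work is the lower bound. It comes from an induction on scales for the joint motion of the tracer and the environment, in which a quantitative separation of time scales absorbs the constant lost at each step. In higher dimension the main work is the upper bound. We show that the region which a single vacancy can reach somewhat before the relaxation time has a convex hull of volume less than $1/q$, as otherwise the gap would be too large. A duality then confines the tracer to a subcritical percolation cluster built from copies of this region.

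Several tools are adapted from earlier work. We use the variational formula for $D$ of Blondel (2015), the bisection method of Cancrini et al.\ (2008), the combinatorial argument of Chung, Diaconis and Graham (2001), and a Poincar\'e inequality of Martinelli and Toninelli (2019). The duality is the oriented version of one known for the unoriented model; see Sudbury and Lloyd (1995) and Jack, Mayer and Sollich (2006). Except for the variational formula and \eqref{eq:gapasymp}, we prove the versions that we need.

Section~\ref{sec:models} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:single} collects tools valid in every dimension. Theorem~\ref{th:one} is proved in Section~\ref{sec:one} and Theorem~\ref{th:high} in Section~\ref{sec:high}.

\section{Models and notation}\label{sec:models}

Let $q\in(0,1/2]$, $p=1-q$, and let $\mu$ be the product Bernoulli$(p)$ measure on $\{0,1\}^{\Z^d}$. A site $x$ is \emph{empty}, or a \emph{vacancy}, if $\eta_x=0$. We write $\bar\eta_x=1-\eta_x$ and call a set of sites \emph{full} if it contains no vacancy. The mean and the variance with respect to the spins in $V$, the others being fixed, are denoted by $\mu_V$ and $\Var_V$.

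We order $\Z^d$ coordinatewise, and a \emph{box} is a set $[x,z]=\{y:x\le y\le z\}$. The \emph{height} of $x$ is $h(x)=\sum_ix_i$, and its \emph{lower neighbors} are the sites $x-e_i$. We put $B(x,r)=\{y\in\Z^d:\|y-x\|_\infty\le r\}$ and $\N^d_*=\{x\in\Z^d:x\ge0,\ x\ne0\}$. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line.

The East model has constraints $c_x(\eta)=1-\prod_i\eta_{x-e_i}$. Its generator, Dirichlet form and spectral gap are
\begin{equation}\label{eq:defgap}
\cL_Ef=\sum_xc_x(\mu_xf-f),\qquad \cD(f)=\sum_x\mu(c_x\Var_xf),\qquad \gap=\inf_f\frac{\cD(f)}{\Var_\mu f},
\end{equation}
where $f$ ranges over nonconstant local functions. Blondel (2015) uses the opposite orientation, which makes no difference to the results.

The environment $\eta(t)$ starts from $\mu$ and the tracer $X_t$ starts from the origin. The tracer jumps from $x$ to each nearest neighbor $y$ at rate $\bar\eta_x\bar\eta_y$ and has no effect on the environment. By Proposition 3.1 and Lemma 4.1 of Blondel (2015), $\varepsilon X_{t/\varepsilon^2}$ converges to a Brownian motion with covariance matrix $2D$, where for $u\in\R^d$
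\begin{equation}\label{eq:var}
u.Du=\inf_{f\text{ local}}\cE_u(f),\qquad
\cE_u(f)=\cD(f)+\sum_{i=1}^d\mu\bigl(\bar\eta_0\bar\eta_{e_i}[F_{e_i}-F_0]^2\bigr),
\end{equation}
and $F_x(\eta)=u.x+f(\eta_{x+\cdot})$. We may restrict the infimum to centered functions, for which
\begin{equation}\label{eq:centered}
\mu(f^2)\le\gap^{-1}\cE_u(f).
\end{equation}

\section{Main results}\label{sec:results}

In dimension one we obtain the exact order of the diffusion coefficient.

\begin{theorem}\label{th:one}
Let $d=1$. There are constants $c,C>0$ such that, for all $q\in(0,1/2]$,
\[
c\,q^{-2}\gap\le D\le C\,q^{-2}\gap.
\]
\end{theorem}

In higher dimension we obtain the exact exponent. Recall that $\theta=\log_2(1/q)$.

\begin{theorem}\label{th:high}
Let $d\ge2$. There is a constant $C$ such that, for all small enough $q$ and all unit vectors $u\in\R^d$,
\[
2^{-C\sqrt{\theta\log\theta}}\,q^{-2/d}\gap\le u.Du\le2^{C\sqrt{\theta\log\theta}}\,q^{-2/d}\gap.
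\]
\end{theorem}

\begin{rem}
In every dimension, $u.Du/\gap\to\infty$, while $\log(u.Du)/\log\gap\to1$ by \eqref{eq:gapasymp}. For $d\ge2$ we do not know whether the subpolynomial factors in Theorem~\ref{th:high} can be replaced by constants.
\end{rem}

\section{The dynamics started from a single vacancy}\label{sec:single}

From now on we replace the constraints by their additive version
\[
c_x(\eta)=\sum_{i=1}^d\bar\eta_{x-e_i}.
\]
Nothing changes if $d=1$. In general, the quantities defined by \eqref{eq:defgap} and \eqref{eq:var} change by a factor of at most $d$, so it is enough to prove the theorems for this version.

Both upper bounds rely on the standard inequality
\begin{equation}\label{eq:finite}
2t\,u.Du\le\E[(u.X_t)^2],\qquad t>0.
\end{equation}
We recall the argument [De Masi et al.\ (1989)]. Let $\cL$ be the generator of the environment seen from the tracer, $j_u=\bar\eta_0\sum_iu_i(\bar\eta_{e_i}-\bar\eta_{-e_i})$, and $Y_t=\int_0^tj_u(\eta_{X_s+\cdot}(s))\,ds$. Expanding the square in \eqref{eq:var} gives $u.Du=q^2\|u\|_2^2-I$, with $I=\int_0^\infty\mu(j_ue^{s\cL}j_u)\,ds$. The martingale $u.X_t-Y_t$ has variance $2tq^2\|u\|_2^2$. The variables $X_t$ and $Y_t$ are uncorrelated, because time reversal changes the sign of the first and preserves the second. Since $\E[Y_t^2]\le2tI$, \eqref{eq:finite} follows.

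\subsection{Duality}

Attach a rate one Poisson clock to each edge $(x-e_i,x)$. If it rings while $x-e_i$ is empty, $x$ is \emph{updated}: its spin is replaced by a fresh Bernoulli$(p)$ variable. Let $\tau_x$ be the time of the first update of $x$. It does not depend on the initial spin at $x$ or on the variables used to update $x$. We write $\P^0$ for the law of the process started with a single vacancy, at the origin. That vacancy never disappears, and all the others stay in $\N^d_*$.

Call a finite set $\Lambda$ \emph{convex} if $[x,z]\subset\Lambda$ whenever $x,z\in\Lambda$. Let $\cF_\Lambda$ be generated by the initial spins, the incoming clocks and the Bernoulli variables of the sites that are not above (or equal to) any site of $\Lambda$. These sites evolve autonomously, and they include all lower neighbors of $\Lambda$ outside $\Lambda$. Given $\cF_\Lambda$, the process in $\Lambda$ is therefore a Markov chain whose generator at time $s$ is
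\begin{equation}\label{eq:driven}
\sum_{x\in\Lambda}\bigl(c_x^\Lambda+\beta_x(s)\bigr)(\mu_x-1).
\end{equation}
Here $c_x^\Lambda$ and $\beta_x(s)$ count the empty lower neighbors of $x$ inside and outside $\Lambda$, respectively. The functions $\beta_x$ are $\cF_\Lambda$-measurable and piecewise constant, and each generator \eqref{eq:driven} is self-adjoint in $L^2(\mu_\Lambda)$.

For a finite set $A$, let $w(A)=(q/p)^{|A|}$ and let $c_x(A)$ be the number of lower neighbors of $x$ in $A$. Started from finitely many vacancies, the set of vacancies is a Markov chain which is reversible for $w$, with Dirichlet form
\[
\cQ(\varphi)=\sum_A\sum_{x\notin A}q\,w(A)\,c_x(A)\,[\varphi(A\cup\{x\})-\varphi(A)]^2.
\]

\begin{lemma}\label{lem:duality}
\textup{(i)} We have $\gap=\inf_\varphi\cQ(\varphi)/\sum_Aw(A)\varphi(A)^2$, where $\varphi\neq0$ ranges over finitely supported functions of nonempty finite sets.

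\textup{(ii)} Let $\Lambda$ be convex and $x\in V\subset\Lambda$. Suppose that, given $\cF_\Lambda$, the initial configuration in $\Lambda$ has law $\mu_\Lambda(\,\cdot\mid V\text{ full})$. Let $A^*_s$ be the set of vacancies of the process in $\Lambda$ with reversed orientation and occupied boundary, started from $\{x\}$. Then
\[
\P(\tau_x>t\mid\cF_\Lambda)=\E^*\Bigl[\exp\Bigl(-\int_0^t\sum_{y\in A_s^*}\beta_y(t-s)\,ds\Bigr)\1_{\{A_t^*\subset V\}}\Bigr].
\]
\end{lemma}

\begin{proof}
Let $\chi_x=1-\bar\eta_x/q$ and $\chi_A=\prod_{x\in A}\chi_x$. These functions are orthogonal in $L^2(\mu)$, and $\mu(\chi_A^2)=1/w(A)$. We have $\cL_E\chi_A=-\sum_{x\in A}\sum_i\bar\eta_{x-e_i}\chi_A$, and
\[
-\bar\eta_y\chi_A=\begin{cases}q(\chi_{A\cup\{y\}}-\chi_A),&y\notin A,\\ p(\chi_{A\setminus\{y\}}-\chi_A),&y\in A.\end{cases}
\]
So $\cL_E$ acts on the index $A$ as the generator of the set of vacancies with reversed orientation. Any centered local function can be written as $f=\sum_{A\ne\varnothing}w(A)\varphi(A)\chi_{-A}$. Then $\mu(f^2)=\sum_Aw(A)\varphi(A)^2$ and $\cD(f)=\cQ(\varphi)$, which proves (i).

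The same computation applies to \eqref{eq:driven}, with the additional term $-\sum_{y\in A}\beta_y(s)\chi_A$, which acts as a killing rate. The initial mean of $\chi_A$ is $\1_{\{A\subset V\}}$. Composing the semigroups over the intervals where $\beta$ is constant shows that the right-hand side in (ii) is the conditional mean of $\chi_x(\eta(t))$. Now $\chi_x$ equals $1$ until $\tau_x$ and has mean zero afterwards, so this mean is $\P(\tau_x>t\mid\cF_\Lambda)$.
\end{proof}

We shall use two consequences of (ii). First, the probability of an update increases with $\beta$. For $d=1$, put $\pi_t(L)=\P^0(\tau_L\le t)$. If $\Lambda=(x-L,x]$ is initially full, then
\begin{equation}\label{eq:mono}
\P(\tau_x\le t\mid\cF_\Lambda)\le\pi_t(L).
\end{equation}
Second, let $W\ni0$ and suppose that $\Lambda$ contains $x-W$ and all its lower neighbors. Then $\beta=0$ on $x-W$, so the stationary process satisfies
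\begin{equation}\label{eq:domination}
\P(\tau_x\le t,\ x-W\text{ initially full}\mid\cF_\Lambda)\le\P^0(\text{a site outside $W$ is emptied by time }t).
\end{equation}

\subsection{Two time scales}

For finite $V\subset\N^d_*$, identify a configuration in $V$ with its set $A$ of vacancies, so that $\mu_V(A)=p^{|V|}w(A)$. Put
\[
\cQ_V(g)=\sum_{A\subset V}\sum_{x\in V\setminus A}q\,w(A)\,c_x(A\cup\{0\})\,[g(A\cup\{x\})-g(A)]^2.
\]
Then $p^{|V|}\cQ_V$ is the Dirichlet form in $V$ when the origin is the only vacancy outside $V$. We will often use that further vacancies outside $V$ can only increase the Dirichlet form.

For $z\in\N^d_*$, let $I_z=[0,z]\setminus\{0,z\}$. Under $\P^0$, the process in $I_z$ killed at time $\tau_z$ has Dirichlet form
\[
\cK_z(g)=\cQ_{I_z}(g)+\sum_{A\subset I_z}w(A)\,c_z(A\cup\{0\})\,g(A)^2.
\]
Define
\[
T(z)=\sup_g\frac{\sum_Aw(A)g(A)^2}{\cK_z(g)},\qquad R(z)=\sup_g\frac{g(\varnothing)^2}{\cK_z(g)}.
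\]
Thus $1/T(z)$ is the principal eigenvalue of the killed chain, and $R(z)$ is its Green function at $(\varnothing,\varnothing)$. Clearly $R\le T$ and $T(e_i)=1$. The time that the killed chain spends at $\varnothing$ is exponential with mean $R(z)$, so
\begin{equation}\label{eq:green}
\P^0(\tau_z\le t)\le t/R(z).
\end{equation}

\begin{lemma}\label{lem:basic}
\textup{(i)} If $U=[y,z]\subset\N^d_*$ and $V=[0,z]\setminus\{0\}$, then
\[
\mu_V(\Var_Ug)\le\bigl(\max_UT\bigr)\,p^{|V|}\cQ_V(g).
\]

\textup{(ii)} If $G\subset V$ and $I_z\subset V$ for all $z\in G$, then
\[
q\sum_{z\in G}[g(\{z\})-g(\varnothing)]^2\le2(1+q|G|)\bigl(\max_GR\bigr)\,\cQ_V(g).
\]
\end{lemma}

\begin{proof}
(i) List the sites of $U$ as $m_1,m_2,\dots$ by nonincreasing height, and let $U_i=\{m_1,\dots,m_i\}$. No site of $V\setminus U_i$ has a lower neighbor in $U_i$. Hence the generator preserves the functions that do not depend on $U_i$ and, being self-adjoint, it commutes with $\mu_{U_i}$. The functions $g_i=\mu_{U_{i-1}}g-\mu_{U_i}g$ therefore satisfy
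\[
\sum_i\mu_V(g_i^2)=\mu_V(\Var_Ug),\qquad\sum_i\cQ_V(g_i)\le\cQ_V(g).
\]
Each $g_i$ is the product of $\chi_{m_i}$ and a function that does not depend on the spin at $m_i$. Keep only the flips in $I_{m_i}\cup\{m_i\}$ and condition on the other spins. The definition of $T$ then gives $\mu_V(g_i^2)\le T(m_i)p^{|V|}\cQ_V(g_i)$.

(ii) Apply the definition of $R(z)$ to $g_z(A)=g(A\cup\{z\})-g(A)$, for $A\subset I_z$:
\[
\frac{q\,g_z(\varnothing)^2}{R(z)}\le2q\,\cQ_{I_z}(g)+2q\,\cQ_{I_z}\bigl(g(\cdot\cup\{z\})\bigr)+q\sum_{A\subset I_z}w(A)c_z(A\cup\{0\})g_z(A)^2.
\]
The first term is at most $2q\cQ_V(g)$. The other two add up to at most twice the contribution to $\cQ_V(g)$ of the pairs $(A,x)$ for which $z$ is the greatest element of $A\cup\{x\}$. These sets of pairs are disjoint for different $z$, and we sum over $z$.
\end{proof}

If $E$ is an event depending only on the spins in $U$, writing $\mu_Ug=g-(g-\mu_Ug)$ on $E$ gives
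\begin{equation}\label{eq:twoblock}
\mu(E)\,\mu_U(g^2)\le3\Var_Ug+2\mu_U(\1_Eg^2).
\end{equation}
Note also that, if $q|U|\le1$, then $U$ contains a vacancy with probability at least $q|U|/2$.

\begin{lemma}\label{lem:bisection}
Let $U\subset I_z$ with $0<q|U|\le1$. Then
\[
R(z)\le\frac{10}{q|U|}\max_{m\in U}\max\{R(m),R(z-m)\}.
\]
If $U$ is a box, the same inequality holds with $T$ in place of $R$.
\end{lemma}

\begin{proof}
Let $R_*$ be the maximum on the right. We have
\[
q|U|\,g(\varnothing)^2\le2q\sum_{m\in U}[g(\{m\})-g(\varnothing)]^2+2q\sum_{m\in U}g(\{m\})^2.
\]
By Lemma~\ref{lem:basic}(ii) the first term is at most $8R_*\cK_z(g)$. Next, apply the definition of $R(z-m)$ to $A\mapsto g(\{m\}\cup(m+A))$. This bounds $q\,g(\{m\})^2$ by $R_*$ times the part of $\cK_z(g)$ that comes from sets with least element $m$. So the second term is at most $2R_*\cK_z(g)$.

For $T$, let $T_*$ be the corresponding maximum and apply \eqref{eq:twoblock} to the event $E$ that $U$ contains a vacancy. By Lemma~\ref{lem:basic}(i), $\mu(\Var_Ug)\le T_*p^{|I_z|}\cK_z(g)$. Order $U$ by nondecreasing height, and split $E$ according to the first vacancy $m$ of $U$. The event corresponding to $m$ does not involve the spins in $m+I_{z-m}$. We can therefore apply the definition of $T(z-m)$ conditionally on all other spins. Summing over $m$ gives $\mu(\1_Eg^2)\le T_*p^{|I_z|}\cK_z(g)$.
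\end{proof}

\section{In dimension one, $D\asymp q^{-2}\gap$}\label{sec:one}

\begin{rem}
The idea of the lower bound is the following. A vacancy at $m$ mixes the position of the tracer in an interval to the right of $m$. By creating vacancies at different places and using overlapping intervals, we can mix the tracer on a scale eight times larger. Each such step loses a constant factor and there are about $\log(1/q)$ steps, which would normally cost a power of $q$. However, on scales much smaller than $1/q$ the environment relaxes so much faster than on the next scale that the losses do not accumulate.
\end{rem}

\subsection{Separation of time scales}

The first lemma collects estimates of a familiar kind; compare Theorem 1 of Chleboun, Faggionato and Martinelli (2014). Its last inequality uses the argument of Martinelli and Toninelli (2019).

\begin{lemma}\label{lem:T}
For all $L\ge1$ and $t>0$,
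\begin{equation}\label{eq:survival}
e^{-t/T(L)}\le1-\pi_t(L)\le p^{-L}e^{-t/T(L)}.
\end{equation}
In particular $\pi_t(L)\le t/T(L)$. Moreover, $T$ is nondecreasing and
\begin{equation}\label{eq:Tgap}
T(L)\le\gap^{-1}\le8\,T(2\lceil3/q\rceil).
\end{equation}
\end{lemma}

\begin{proof}
Keep the origin empty, and run the process from the full configuration and from any other one with the same clocks and Bernoulli variables. By induction on $x$, the first update of $x$ in the former process is also an update in the latter, and from then on the two agree on $[1,x]$. So the full configuration maximizes the probability that $\tau_L>t$. In other words, $1-\pi_t(L)$ is the $L^\infty$ operator norm of the killed semigroup, which is at least its spectral radius $e^{-t/T(L)}$. Started from $\mu$, the killed chain survives with probability at most $e^{-t/T(L)}$, and the full configuration has mass at least $p^L$. This proves \eqref{eq:survival}. As $\pi_t(L)$ is nonincreasing in $L$, letting $t\to\infty$ shows that $T$ is nondecreasing. The test functions $\chi_Lg$ in \eqref{eq:defgap}, with $g$ depending on $I_L$, give $T(L)\le\gap^{-1}$.

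Partition $\Z$ into consecutive blocks $B_i$ of length $\ell=\lceil3/q\rceil$, and let $E_i$ be the event that $B_{i-1}$ contains a vacancy. Then $\mu(E_i^c)\le1/8$. Let $\mu_{<i}$ denote integration over all blocks to the left of $B_i$. For $f$ local, put $g_i=f-\mu_{B_i}f$ and $f_i=\mu_{<i}g_i$, so that $\Var_\mu f=\sum_i\mu(f_i^2)$. By the Cauchy--Schwarz inequality,
\[
\mu\bigl([\mu_{<i}(\1_{E_i^c}g_i)]^2\bigr)\le\tfrac18\,\mu\bigl(\Var_{B_i}(\mu_{<i-1}f)\bigr)\le\tfrac18\,\mu(f_{i-1}^2+f_i^2).
\]
Hence $\Var_\mu f\le2\sum_i\mu(\1_{E_i}\Var_{B_i}f)+\frac12\Var_\mu f$. Conditioning on the leftmost vacancy of $B_{i-1}$ and using Lemma~\ref{lem:basic}(i), we get
\[
\mu(\1_{E_i}\Var_{B_i}f)\le T(2\ell)\sum_{x\in B_{i-1}\cup B_i}\mu(c_x\Var_xf).
\]
Therefore $\Var_\mu f\le8T(2\ell)\cD(f)$.
\end{proof}

Chleboun, Faggionato and Martinelli (2014), Theorem 3, proved separation of time scales at lengths $q^{-\gamma}$ for each fixed $\gamma<1$. We need an estimate that is uniform up to the length $1/q$.

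\begin{lemma}\label{lem:separation}
If $qL\le1$, then $T(L)\le30\sqrt{qL}\;T(2L)$.
\end{lemma}

\begin{proof}
Let $t=\sqrt{qL}\,T(L)$. Site $2L$ can only be updated after site $L$. By \eqref{eq:mono} with $\Lambda=(L,2L]$ and Lemma~\ref{lem:T},
\[
\pi_t(2L)\le\pi_t(L)^2\le qL.
\]
Under $\P^0$, at any fixed time, each positive site is empty with probability at most $q$. So at each time $it$ the interval $[1,2L]$ is full, except with probability at most $2qL$. The Markov property and a union bound give $\pi_{Nt}(2L)\le3NqL$ for all integers $N\ge1$.

Take $N=\lceil4T(2L)/t\rceil\le5T(2L)/t$. Since $p^{-2L}\le16$, \eqref{eq:survival} gives $\pi_{Nt}(2L)\ge1-16e^{-4}\ge1/2$. Thus $1/2\le15\sqrt{qL}\,T(2L)/T(L)$.
\end{proof}

\subsection{Lower bound in Theorem~\ref{th:one}}

For a function $F(A,x)$ of a set of vacancies $A\subset[1,2L]$ and a tracer position $x\in[0,2L]$, let
\[
\cH_L(F)=\sum_{x=0}^{2L}\cQ_{[1,2L]}\bigl(F(\cdot,x)\bigr)+\sum_Aw(A)\sum_{x:\,\{x,x+1\}\subset A\cup\{0\}}[F(A,x+1)-F(A,x)]^2.
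\]
For an interval $J$, write $N_J(\psi)=\min_{\lambda\in\R}\sum_{x\in J}(\psi(x)-\lambda)^2$, which increases with $J$. Let $S(L)$ be the best constant in the inequality
\begin{equation}\label{eq:defS}
N_{[0,L]}\bigl(F(\varnothing,\cdot)\bigr)\le S(L)\,\cH_L(F)\qquad\text{for all }F.
\end{equation}

\begin{prop}\label{prop:S}
If $L$ is a power of $8$ and $qL\le1$, then $S(L)\le C\,T(L)/(qL)$.
\end{prop}

\begin{proof}
The path $(\varnothing,0),(\{1\},0),(\{1\},1),(\varnothing,1)$ shows that $S(1)\le2/q$. Now let $L=8\ell$. We claim that, for every $\psi$,
\begin{equation}\label{eq:overlap}
\ell\,N_{[0,L]}(\psi)\le C\Bigl(\ell\,N_{[0,\ell]}(\psi)+\sum_{m=1}^LN_{[m,m+\ell]}(\psi)\Bigr).
\end{equation}
This is clear if $\ell=1$. Otherwise, consider the intervals $J_k=[k\ell/4,(k+2)\ell/4]$, $0\le k\le30$, which cover $[0,L]$. Consecutive intervals share at least half of their points. Comparing the means of $\psi$ on them gives $N_{[0,L]}\le C\sum_kN_{J_k}$. Each $J_k$ lies either in $[0,\ell]$, or in $[m,m+\ell]$ for at least $\ell/2$ values of $m\in[1,L]$. This proves \eqref{eq:overlap}.

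Take $\psi=F(\varnothing,\cdot)$ and $\psi_m=F(\{m\},\cdot)$. By definition, $N_{[0,\ell]}(\psi)\le S(\ell)\cH_L(F)$. Next, apply \eqref{eq:defS} at scale $\ell$ to
\[
(A,x)\mapsto F\bigl(\{m\}\cup(m+A),\,m+x\bigr).
\]
After multiplication by $q$, the resulting form is bounded by the terms of $\cH_L(F)$ in which the leftmost vacancy in $[1,2L]$ is $m$. These terms are distinct for different $m$, so
\[
q\sum_{m=1}^LN_{[m,m+\ell]}(\psi_m)\le S(\ell)\,\cH_L(F).
\]
Finally, Lemma~\ref{lem:basic}(ii) with $G=[1,L]$, applied to each $F(\cdot,x)$, gives
\[
q\sum_{m=1}^L\sum_{x=0}^{2L}(\psi_m(x)-\psi(x))^2\le4T(L)\,\cH_L(F).
\]
Insert these three bounds into \eqref{eq:overlap}, using $N_J(\psi)\le2N_J(\psi_m)+2\sum_{x\in J}(\psi_m(x)-\psi(x))^2$ and $\ell\le1/q$. We obtain
\begin{equation}\label{eq:recursion}
S(L)\le\frac C{qL}\bigl(S(L/8)+T(L)\bigr).
\end{equation}

Three applications of Lemma~\ref{lem:separation} give $T(L/8)\le C(qL)^{3/2}T(L)$. Hence $\sigma(L)=qL\,S(L)/T(L)$ satisfies
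\[
\sigma(L)\le C+C\sqrt{qL}\;\sigma(L/8),\qquad\sigma(1)\le2.
\]
Iterating, and using $qL\le1$, we find $\sigma(L)\le C\sum_{k\ge0}\prod_{i<k}(C8^{-i/2})$. This series converges.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $L$ be the power of $8$ with $1/8<qL\le1$. By Proposition~\ref{prop:S} and \eqref{eq:Tgap}, $S(L)\le C\gap^{-1}$. Take $u=1$ and a centered local function $f$ in \eqref{eq:var}, and put
\[
\epsilon_x=\sum_yc_y\Var_yF_x+\bar\eta_x\bar\eta_{x+1}(F_{x+1}-F_x)^2.
\]
Then $\epsilon_x(\eta)=\epsilon_0(\eta_{x+\cdot})$ and $\mu(\epsilon_0)=\cE_1(f)$.

Let $\cG$ be the event that $\eta_0=0$ and $[-2L,-1]$ is full. Let $\cG'$ be the event that, in addition, $[1,2L]$ is full. Then $\mu(\cG')=qp^{4L}\ge cq$. The translates of $\cG$ by $0,1,\dots,2L$ are pairwise disjoint. Apply \eqref{eq:defS} to $F_x(\eta)$, for each configuration outside $[1,2L]$ that belongs to $\cG$, and integrate:
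\[
\mu\bigl(\1_{\cG'}N_{[0,L]}(F_\cdot)\bigr)\le S(L)\sum_{x=0}^{2L}\mu(\1_\cG\,\epsilon_x)\le S(L)\,\cE_1(f).
\]
The same disjointness and \eqref{eq:centered} give
\[
\sum_{x=0}^L\mu\bigl(\1_{\cG'}f(\eta_{x+\cdot})^2\bigr)\le\mu(f^2)\le\gap^{-1}\cE_1(f).
\]
Now $F_x-f(\eta_{x+\cdot})=x$, and $N_{[0,L]}(x\mapsto x)\ge L^3/12$. Therefore
\[
cqL^3\le2\bigl(S(L)+\gap^{-1}\bigr)\cE_1(f)\le C\gap^{-1}\cE_1(f).
\]
Taking the infimum over $f$ yields $D\ge cq^{-2}\gap$.
\end{proof}

\subsection{Upper bound in Theorem~\ref{th:one}}

As in Blondel (2015), the tracer is stopped by long stretches of occupied sites. Let $L=2\lceil3/q\rceil$ and $t=T(L)/2$. By Lemma~\ref{lem:T}, $\pi_t(L)\le1/2$ and $t\ge\gap^{-1}/16$.

Say that $k\in\Z$ is \emph{blocking} if site $kL$ is occupied throughout $[0,t]$, and let $\Lambda=((k-1)L,kL]$. By \eqref{eq:mono}, given $\cF_\Lambda$, the index $k$ is blocking with probability at least $p^L/2\ge c$. Whether the smaller indices are blocking is $\cF_\Lambda$-measurable. The tracer cannot jump to a blocking site before time $t$, so
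\[
\P(|X_t|\ge kL)\le2(1-c)^k,\qquad k\ge1.
\]
Hence $\E[X_t^2]\le CL^2$, and \eqref{eq:finite} gives $D\le Cq^{-2}\gap$. This completes the proof of Theorem~\ref{th:one}.\qed

\section{In higher dimension, $D=q^{-2/d+o(1)}\gap$}\label{sec:high}

In this section $d\ge2$ and $q$ is small. We write
\[
\Theta=\frac{\theta^2}{2d},\qquad\Phi(n)=n\theta-\frac{dn^2}2=\Theta-\frac d2\Bigl(\frac\theta d-n\Bigr)^2.
\]

\subsection{Rough estimates on time scales}

The time scale associated with the length $2^n\le q^{-1/d}$ is roughly $2^{\Phi(n)}$. This was established by Chleboun, Faggionato and Martinelli (2016); see also Couzini\'e and Martinelli (2022). We need slightly different statements, which have short proofs.

\begin{lemma}\label{lem:roughT}
If $1\le n\le\theta/d$ and $z\in[2^n/\theta,2^n]^d$, then $T(z)\le2^{\Phi(n)+C\theta\log\theta}$.
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:bisection} repeatedly, with $U$ a single site at half the height, gives $T(x)\le(10/q)^{\lceil\log_2h(x)\rceil}$ for all $x\in\N^d_*$. This suffices if $n\le k_0:=\lceil2\log_2\theta\rceil$. Otherwise, for $k_0\le k\le n$, let
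\[
Z_k=\{x\in\Z^d:\|x-2^{k-n}z\|_\infty\le(n-k)2^k/(2\theta^2)\}.
\]
The coordinates of the points of $Z_k$ lie in $(0,2^{k+1}]$, so $T\le2^{C\theta\log\theta}$ on $Z_{k_0}$. For $x\in Z_{k+1}$, let $U=\{m:\|m-x/2\|_\infty\le2^k/(2\theta^2)\}$. If $m\in U$, both $m$ and $x-m$ belong to $Z_k$. Moreover $(2^k/(2\theta^2))^d\le|U|\le1/q$. So Lemma~\ref{lem:bisection} gives
\[
\max_{Z_{k+1}}T\le C\theta^{2d}\,2^{\theta-dk}\max_{Z_k}T.
\]
Since $Z_n=\{z\}$, the result follows by multiplying these inequalities.
\end{proof}

Let $\Delta_n(x)=\{y\le x:h(x-y)<2^n\}$. An \emph{$n$-cluster} is a set of $n+1$ sites that can be listed as $z_0,\dots,z_n$ with $\|z_k-z_0\|_\infty<2^k$ for all $k$. A trajectory is \emph{legal} if each flip takes place at a site with an empty lower neighbor. This property is preserved by time reversal. The next lemma follows the induction of Chung, Diaconis and Graham (2001); see also Mar\^ech\'e (2020).

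\begin{lemma}\label{lem:barrier}
Suppose that, along a legal trajectory, $\Delta_n(x)$ is full at some time and $x$ is empty at some time. Then at some time $\Delta_n(x)$ contains an empty $n$-cluster.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. To go from $n$ to $n+1$, let $I=\Delta_n(x)$ and $O=\Delta_{n+1}(x)\setminus I$. Adding any other site of $\Delta_{n+1}(x)$ to an $n$-cluster contained in $\Delta_{n+1}(x)$ produces an $(n+1)$-cluster. After truncating and possibly reversing the trajectory, we may assume that it starts with $I\cup O$ full and ends with $x$ empty.

By induction, $I$ contains an empty $n$-cluster at some time $s$. If $O$ contains a vacancy at time $s$, we are done. Otherwise, let $s'\le s$ be the last time at which $I$ ceases to be full. At time $s'$ there is a vacancy $z\le x$ with $h(x-z)=2^n$. The set $\Delta_n(z)\subset O$ is full at time $s$, so by induction it contains an empty $n$-cluster at some time in $[s',s]$. At that time $I$ also contains a vacancy.
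\end{proof}

Let $n\le\theta/d$. Let $\Lambda$ be convex, and suppose that the initial configuration in $\Lambda$ has law $\mu_\Lambda$ given $\cF_\Lambda$. The number of $n$-clusters in $\Lambda$ is at most $|\Lambda|\prod_{k=1}^n2^{d(k+1)}$, and each is empty with probability $q^{n+1}$. Given $\cF_\Lambda$ and the clocks, the configuration in $\Lambda$ still has law $\mu_\Lambda$ after each ring. A union bound over the rings in a time interval $J$ gives
\begin{equation}\label{eq:cluster}
\P(\Lambda\text{ contains an empty $n$-cluster during }J\mid\cF_\Lambda)\le(1+d|\Lambda||J|)\,|\Lambda|\,2^{\theta-\Phi(n)}.
\end{equation}
In particular, we recover the bounds
\begin{equation}\label{eq:roughgap}
2^{\Theta-C\theta}\le\gap^{-1}\le2^{\theta^2}.
\end{equation}
The second one follows from \eqref{eq:gapasymp}. For the first, take $n=\lfloor\theta/d\rfloor$ and $\Lambda=\bigcup_i\Delta_n(-e_i)$. This set is convex, and it is full with probability at least $4^{-d}$. In the stationary process,
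\[
\P(\tau_0>s)=\frac{\mu(\chi_0e^{s\cL_E}\chi_0)}{\mu(\chi_0^2)}\le e^{-s\gap}.
\]
So, with probability at least $4^{-d}-e^{-2d}>0$, the set $\Lambda$ is initially full and some $-e_i$ is emptied by time $2d/\gap$. Lemma~\ref{lem:barrier} and \eqref{eq:cluster} now give the first bound in \eqref{eq:roughgap}.

We fix the scales for the rest of the paper. For a large constant $K=K(d)$, let
\[
\kappa=\lceil K\sqrt{\theta\log\theta}\,\rceil,\qquad\Gamma=2^\kappa,\qquad n=\lfloor\theta/d\rfloor-\kappa,\qquad M=\lceil\theta^3\rceil,
\]
and
\[
a=2^{n-\kappa}\asymp\Gamma^{-2}q^{-1/d},\qquad b=M2^n\asymp\theta^3\Gamma^{-1}q^{-1/d}.
\]
Factors $\Gamma^C$ are harmless in Theorem~\ref{th:high}, and factors $2^{C\theta}$ are negligible compared with any positive power of $2^{\kappa^2}$. By Lemma~\ref{lem:roughT}, we can choose $K$ so that, for any fixed $C$ and $q$ small enough,
\begin{equation}\label{eq:Tab}
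T\le2^{\Theta-3d\kappa^2/2}\ \text{ on }[a,5a]^d,\qquad T\le2^{\Theta-d\kappa^2/4}\ \text{ on }[b/2,Cb]^d.
\end{equation}

\subsection{Lower bound in Theorem~\ref{th:high}}

Let $u$ be a unit vector, choose $i$ with $u_i^2\ge1/d$, and take $f$ centered in \eqref{eq:var}. Let $U=[0,a]^d$, and let $E$ be the event that $[-2a,-a)^d$ contains a vacancy, so that $\mu(E)\ge qa^d/2$. Put $T_*=2^{\Theta-3d\kappa^2/2}$. Lemma~\ref{lem:basic}(i), applied from each possible position of that vacancy, gives
\[
\mu(\1_E\Var_Ug)\le a^dT_*\cD(g)\qquad\text{for all local }g.
\]
Take $g=F_{x+e_i}-F_x$ with $x,x+e_i\in U$. Then $\cD(g)\le4\cD(f)$. Inequality \eqref{eq:twoblock}, for the event that $x$ and $x+e_i$ are empty, yields
\[
q^2\mu(\1_Eg^2)\le(12a^dT_*+2)\,\cE_u(f).
\]
Sum along the segment from $0$ to $ae_i$ and use \eqref{eq:roughgap}:
\[
\mu\bigl(\1_E[F_{ae_i}-F_0]^2\bigr)\le2^{C\theta}T_*\,\cE_u(f)\le\gap^{-1}\cE_u(f).
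\]
Since $F_{ae_i}-F_0=au_i+f(\eta_{ae_i+\cdot})-f(\eta)$, this and \eqref{eq:centered} give $\mu(E)a^2u_i^2\le10\gap^{-1}\cE_u(f)$. Therefore
\[
u.Du\ge\frac{qa^{d+2}}{20d}\gap\ge\Gamma^{-C}q^{-2/d}\gap.\qquad\qed
\]

\subsection{Upper bound in Theorem~\ref{th:high}}

Let
\[
\rho=\Gamma^{-K_1}\gap^{-1},\qquad t=\Gamma^{-K_2}\rho.
\]
The constants $K_1$ and $K_2$ will be chosen in this order, depending only on $d$. The exponents $C$ in the factors $\Gamma^C$ below do not depend on them. By \eqref{eq:roughgap}, both $\rho$ and $t$ lie in $[2^{\Theta-C\theta},2^{\theta^2}]$.

Our aim is to show that $\E\|X_t\|_2^2\le\Gamma^Cq^{-2/d}$. A union bound over individual sites would lose a power of $q$. To avoid this, we first show that whenever a site is emptied, a whole cube nearby is updated. Call $x$ \emph{thin} if it is empty at some time in $[0,t]$, but there is no $y\in a\Z^d$ such that $B(y,a)\subset B(x,b)$ and every site of $B(y,a)$ is updated by time $t$.

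\begin{lemma}\label{lem:thin}
Suppose that the initial spins are independent, and have law $\mu$ in $B(x,b)$. Then
\[
\P(x\text{ is thin}\mid\cF_{B(x,b)})\le2^{-\theta^2}.
\]
\end{lemma}

\begin{proof}
Let $s_0=2^{\Theta-d\kappa^2}\le t$, and partition $[0,t]$ into at most $t$ windows with lengths in $[s_0,2s_0]$. The set $\Delta=\{y\le x:h(x-y)<b\}$ is the union of the convex shells
\[
\Lambda_i=\{y\le x:i2^n\le h(x-y)<(i+1)2^n\},\qquad0\le i<M.
\]
Suppose that, within one window, $\Delta$ is full at some time and $x$ is empty at some time. Then for each $i$ some $z\le x$ with $h(x-z)=i2^n$ is empty at some time in that window. As $\Delta_n(z)\subset\Lambda_i$, Lemma~\ref{lem:barrier} shows that every shell contains an empty $n$-cluster during the window. By \eqref{eq:cluster}, the probability of this event for $\Lambda_i$, given $\cF_{\Lambda_i}$, is at most
\[
2^{C\theta}s_0\,2^{-\Phi(n)}\le2^{C\theta-d\kappa^2+d(\kappa+1)^2/2}\le1/2.
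\]
The events for the shells with larger indices are $\cF_{\Lambda_i}$-measurable. So the probability that this happens in some window is at most $t2^{-M}$. Outside this event, if $x$ is ever empty, then $\Delta$ contains a vacancy throughout a window. In that case some $y\in\Delta$ is empty for a total time at least $s_0/|\Delta|$.

Now fix $y\in\Delta$ and $z\in[a,5a]^d$, and condition on $\cF_{y+I_z}$, which determines the trajectory of $y$. Consider the chain \eqref{eq:driven} in $y+I_z$, killed at rate $c_{y+z}$. Its evolution is a product of self-adjoint contractions on $L^2(\mu)$. While $y$ is empty, its quadratic form dominates $p^{|I_z|}\cK_z$, so the norm decays at rate at least $1/T(z)$. By \eqref{eq:Tab},
\[
\P\bigl(y\text{ is empty for a total time at least }s_0/|\Delta|\text{ in }[0,t],\ \tau_{y+z}>t\bigr)\le\exp\Bigl(-\frac{s_0}{|\Delta|T(z)}\Bigr)\le e^{-\theta^3}.
\]
There are at most $2^{C\theta}$ pairs $(y,z)$. Each cube $y+[a,5a]^d$ lies in $B(x,b)$ and contains a cube $B(y',a)$ with $y'\in a\Z^d$. All the estimates hold conditionally on $\cF_{B(x,b)}$, and the lemma follows.
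\end{proof}

Next, if a single vacancy can quickly reach more than $4/q$ sites, then the gap is large.

\begin{lemma}\label{lem:expansion}
Let $G\subset\N^d_*$ have at least $4/q$ points, all with heights in $[a,H]$, and let $G_0=[a,2a)^d$. Then
\[
\gap^{-1}\le\frac C{qa^d}\Bigl(\frac Ha\max_GR+a\max_{G_0}R\Bigr).
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:duality}(i), and we may assume that $4\le q|G|\le5$. In each nonempty finite set $A$ choose a highest point $y_A$. Call $A$ \emph{pointed} if all its other points have height at most $h(y_A)-a$. Let
\[
\Sigma_*=\sum_{A\text{ pointed}}w(A)\varphi(A)^2.
\]
For $z\in G$, the set $A^z=A\cup\{y_A+z\}$ is pointed, it determines $(A,z)$, and $w(A^z)\ge q\,w(A)$. Hence, for any family $\mathcal A$ of nonempty finite sets,
\begin{equation}\label{eq:expansion}
q|G|\sum_{A\in\mathcal A}w(A)\varphi(A)^2\le2\Sigma_*+2\sum_{A\in\mathcal A}w(A)\,q\sum_{z\in G}[\varphi(A^z)-\varphi(A)]^2.
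\end{equation}
Apply Lemma~\ref{lem:basic}(ii) to $A'\mapsto\varphi(A\cup(y_A+A'))$, with $V=\{x\in\N^d_*:h(x)\le H\}$. It shows that the summand indexed by $A$ in the last sum is at most $12\max_GR$ times the contribution to $\cQ(\varphi)$ of the pairs
\[
(A'',x'')=\bigl(A\cup(y_A+A'),\,y_A+x\bigr),\qquad A'\subset V,\ x\in V\setminus A'.
\]
Given such a pair, $A$ consists of the points of $A''$ of height at most $h(y_A)$, and $h(x'')-H\le h(y_A)<h(x'')$. So each pair arises from at most $H$ sets $A$. It arises from at most $2H/a$ pointed sets, because the corresponding heights $h(y_A)$ differ by at least $a$.

Taking for $\mathcal A$ the pointed sets in \eqref{eq:expansion} gives $\Sigma_*\le C(H/a)(\max_GR)\cQ(\varphi)$. Now repeat the argument with $G_0$ in place of $G$, with $2da$ in place of $H$, and with $\mathcal A$ the family of all nonempty finite sets:
\[
qa^d\sum_Aw(A)\varphi(A)^2\le2\Sigma_*+Ca\bigl(\max_{G_0}R\bigr)\cQ(\varphi).\qedhere
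\]
\end{proof}

Call $y$ \emph{fast} if $B(y,a)\subset\N^d_*$ and $R\le\rho$ on $B(y,a)$. For each fixed $k$,
\begin{equation}\label{eq:sums}
R(y_1+\dots+y_k)\le\Gamma^{3dk}\rho\qquad\text{if }y_1,\dots,y_k\text{ are fast.}
\end{equation}
Indeed, suppose that $R\le\rho'$ on two cubes $B(y,s)$ and $B(y',s)$ contained in $\N^d_*$, where $s\le a$ is even. Lemma~\ref{lem:bisection} with $U=B(y,s/2)$ gives $R\le10\rho'/(qs^d)$ on $B(y+y',s/2)$. We apply this with $s=a,a/2,a/4,\dots$, and recall that $qa^d\ge c\Gamma^{-2d}$.

Let $\ell=\lceil\Gamma^dq^{-1/d}\rceil$. Let $W^+$ be the union of $B(0,b)$ and of the cubes $B(y,b)$ with $y$ fast. Let $W$ be the nearest-neighbor connected component of the origin in $W^+\cap B(0,\ell)$. Note that $W\supset B(0,b)$. The next proposition is the main step: $W$ has a small convex hull, and it confines the process started from a single vacancy.

\begin{prop}\label{prop:W}
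Let $c_0=12^{-d}/2$. If $K_1$ is large enough, then
\begin{equation}\label{eq:det}
|\det(v_1,\dots,v_d)|\le c_0/q\qquad\text{for all }v_1,\dots,v_d\in W,
\end{equation}
and
\begin{equation}\label{eq:exit}
\P^0(\text{a site outside $W$ is emptied by time }t)\le\Gamma^{C-K_2}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that \eqref{eq:det} fails for $v_1,\dots,v_d$. Fix an integer $r=r(d)$ with $(r/d)^dc_0\ge4$. Join $0$ to $v_i$ by a lattice path in $W$, and concatenate $r$ translates of it to get a path $\gamma_i:[0,1]\to\R^d$ from $0$ to $rv_i$. Let $\Sigma\subset\Z^d$ be the set of sums of one vertex from each $\gamma_i$.

The map $s\mapsto\sum_i\gamma_i(s_i)$ on $[0,1]^d$ induces a continuous map from the torus $\R^d/\Z^d$ to the torus $\R^d/\bigoplus_i\Z rv_i$. Straightening the paths gives a homotopy from it to the homeomorphism $s\mapsto\sum_is_irv_i$. So it has degree $\pm1$ and is onto. It follows that $\sum_i\gamma_i([0,1])$ has volume at least $r^d|\det(v_1,\dots,v_d)|$. Each point of this set is within $\ell^\infty$ distance $d/2$ of $\Sigma$. Hence $|\Sigma|\ge4/q$.

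Each point of $\Sigma$ is a sum of at most $rd$ points of $W$. It is therefore within $\ell^\infty$ distance $rdb$ of a (possibly empty) sum of at most $rd$ fast points. By \eqref{eq:Tab}, all points of $[rdb,3rdb]^d$ are fast. So every point of
\[
G=\Sigma+(2rdb,\dots,2rdb)
\]
is a nonempty sum of at most $rd+1$ fast points. By \eqref{eq:sums}, $R\le\Gamma^C\rho$ on $G$. The heights of the points of $G$ lie in $[a,C\ell]$, and $a\max_{G_0}R\le\rho$ by \eqref{eq:Tab}. Lemma~\ref{lem:expansion} now gives
\[
\gap^{-1}\le\Gamma^C\rho=\Gamma^{C-K_1}\gap^{-1}.
\]
This is false for $K_1$ large, which proves \eqref{eq:det}.

Apply \eqref{eq:det} to a point $v\in W$ and to $d-1$ of the vectors $be_i$. We get $\|v\|_\infty\le c_0/(qb^{d-1})<\ell-1$. Hence the outer boundary $\partial W$ of $W$ lies in $B(0,\ell)$, and is disjoint from $W^+$. In other words, for $x\in\partial W$ the cube $B(x,b)$ contains neither the origin nor a fast point.

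Under $\P^0$, the first site outside $W$ to be emptied lies in $\partial W$. For $x\in\partial W$, apply Lemma~\ref{lem:thin} to the initial law that equals $\mu$ in $B(x,b)$ and has a single other vacancy, at the origin. As $qb^d\to0$, the cube $B(x,b)$ is full with probability at least $1/2$. Thus $\P^0(x\text{ is thin})\le2^{1-\theta^2}$, and some site of $\partial W$ is thin with probability at most $2^{C\theta-\theta^2}$.

If some $x\in\partial W$ is emptied by time $t$ and is not thin, then there is a point $y\in a\Z^d\cap B(0,2\ell)$, not fast, such that all of $B(y,a)$ is updated by time $t$. There are at most $\Gamma^C$ choices of $y$. For each of them, $B(y,a)$ contains either a site outside $\N^d_*$, which is never updated, or a site $z$ with $R(z)>\rho$. By \eqref{eq:green}, each choice has probability at most $t/\rho=\Gamma^{-K_2}$. This proves \eqref{eq:exit}.
\end{proof}

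We now return to the stationary process. Choose $v_1,\dots,v_d\in W$ that maximize $|\det(v_1,\dots,v_d)|$, and let
\[
\Pi=\Bigl\{\sum_is_iv_i:s\in[-1,1]^d\Bigr\}.
\]
By Cramer's rule, $W\subset\Pi$. So $[-b,b]^d\subset\Pi\subset[-d\ell,d\ell]^d$, and \eqref{eq:det} gives
\begin{equation}\label{eq:subcritical}
|5\Pi\cap\Z^d|\le\operatorname{vol}(6\Pi)\le\frac1{2q}.
\end{equation}
Let $Z$ be the set of sites that are empty at some time in $[0,t]$, and let $L=\Gamma\ell$. Call $v\in L\Z^d$ \emph{bad} if $Z\cap B(v,2L)$ contains a nearest-neighbor path from $B(v,L)$ to $\{x:\|x-v\|_\infty=2L\}$.

\begin{lemma}\label{lem:bad}
If $K_2$ is large enough, there is a deterministic $\delta=\delta(q)$, tending to $0$ with $q$, such that $\P(v\text{ is bad}\mid\cF_{B(v,3L)})\le\delta$.
\end{lemma}

\begin{proof}
All probabilities in this proof are conditional on $\cF_{B(v,3L)}$. By Lemma~\ref{lem:thin}, the probability that $B(v,2L)$ contains a thin site is at most $2^{C\theta-\theta^2}$. The set $a\Z^d\cap B(v,2L+b)$ has at most $\Gamma^C$ points. By \eqref{eq:domination} and \eqref{eq:exit}, the probability that one of these points $y$ is updated by time $t$, although $y-W$ is initially full, is at most $\Gamma^{C-K_2}$. Choose $K_2$ so that this tends to $0$.

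Outside these two events, every $x\in Z\cap B(v,2L)$ lies in $y+W+B(0,b)\subset y+2\Pi$ for some initial vacancy $y\in B(v,3L)$. The vacancies associated with neighboring sites differ by an element of $5\Pi$. If $v$ is bad, erasing loops therefore produces distinct initial vacancies $y_0,\dots,y_k$ in $B(v,3L)$ such that
\[
y_{i+1}-y_i\in5\Pi\ \text{ for all }i,\qquad k=\lceil\Gamma/(10d)\rceil.
\]
By \eqref{eq:subcritical}, the expected number of such sequences is at most $q|B(v,3L)|2^{-k}\le\Gamma^C2^{-\Gamma/(10d)}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Suppose that $\|X_t\|_\infty\ge kL$ for an integer $k\ge4$. Then the sites visited by the tracer form a connected subset of $Z$ of diameter at least $4L$. For each visited site $x$, the point $L\lfloor x/L\rfloor$ is therefore bad. So there is a sequence of $k$ distinct bad points of $L\Z^d$ that starts at the origin and has consecutive points at $\ell^\infty$ distance $L$. There are at most $3^{dk}$ candidate sequences.

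In each of them, at least $7^{-d}k$ points are congruent modulo $7L\Z^d$. If $v'\ne v$ are two such points and $h(v')\le h(v)$, then $v'_i\le v_i-7L$ for some $i$. Hence the event that $v'$ is bad is $\cF_{B(v,3L)}$-measurable. Ordering these points by height and applying Lemma~\ref{lem:bad} to each in turn, we get
\[
\P(\|X_t\|_\infty\ge kL)\le3^{dk}\delta^{7^{-d}k}\le2^{-k}
\]
for $q$ small enough. Thus $\E\|X_t\|_2^2\le CL^2$. By \eqref{eq:finite}, for every unit vector $u$,
\[
u.Du\le\frac{CL^2}t\le\Gamma^{C+K_1+K_2}\,q^{-2/d}\gap.
\]
This completes the proof of Theorem~\ref{th:high}.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small

\item Aldous, D. and Diaconis, P. (2002). The asymmetric one-dimensional constrained Ising model: rigorous results. \emph{J. Stat. Phys.} \textbf{107} 945--975.

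\item Blondel, O. (2015). Tracer diffusion at low temperature in kinetically constrained models. \emph{Ann. Appl. Probab.} \textbf{25} 1079--1107.

\item Blondel, O. and Toninelli, C. (2014). Is there a fractional breakdown of the Stokes--Einstein relation in kinetically constrained models at low temperature? \emph{Europhys. Lett.} \textbf{107} 26005.

\item Cancrini, N., Martinelli, F., Roberto, C. and Toninelli, C. (2008). Kinetically constrained spin models. \emph{Probab. Theory Related Fields} \textbf{140} 459--504.

\item Chleboun, P., Faggionato, A. and Martinelli, F. (2014). Time scale separation and dynamic heterogeneity in the low temperature East model. \emph{Comm. Math. Phys.} \textbf{328} 955--993.

\item Chleboun, P., Faggionato, A. and Martinelli, F. (2016). Relaxation to equilibrium of generalized East processes on $\Z^d$: renormalization group analysis and energy-entropy competition. \emph{Ann. Probab.} \textbf{44} 1817--1863.

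\item Chung, F., Diaconis, P. and Graham, R. (2001). Combinatorics for the East model. \emph{Adv. in Appl. Math.} \textbf{27} 192--206.

\item Couzini\'e, Y. and Martinelli, F. (2022). On a front evolution problem for the multidimensional East model. arXiv:2112.14693.

\item De Masi, A., Ferrari, P. A., Goldstein, S. and Wick, W. D. (1989). An invariance principle for reversible Markov processes. Applications to random motions in random environments. \emph{J. Stat. Phys.} \textbf{55} 787--855.

\item Hartarsky, I. and Toninelli, C. (2024). \emph{Kinetically Constrained Models}. arXiv:2412.13634.

\item Jack, R. L., Mayer, P. and Sollich, P. (2006). Mappings between reaction-diffusion and kinetically constrained systems: $A+A\leftrightarrow A$ and the FA model have upper critical dimension $d_c=2$. arXiv:cond-mat/0601529.

\item Jung, Y., Garrahan, J. P. and Chandler, D. (2004). Excitation lines and the breakdown of Stokes--Einstein relations in supercooled liquids. \emph{Phys. Rev. E} \textbf{69} 061205.

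\item Jung, Y., Garrahan, J. P. and Chandler, D. (2005). Dynamical exchanges in facilitated models of supercooled liquids. \emph{J. Chem. Phys.} \textbf{123} 084509.

\item Jung, Y., Kim, S., Garrahan, J. P. and Chandler, D. (2013). Comment on ``Is there a breakdown of the Stokes--Einstein relation in kinetically constrained models at low temperature?'' arXiv:1309.5894.

\item Kim, S., Thorpe, D. G., Garrahan, J. P., Chandler, D. and Jung, Y. (2017). Study of the upper-critical dimension of the East model through the breakdown of the Stokes--Einstein relation. arXiv:1705.00095.

\item Mar\^ech\'e, L. (2020). Combinatorics for general kinetically constrained spin models. \emph{SIAM J. Discrete Math.} \textbf{34} 370--384.

\item Martinelli, F. and Toninelli, C. (2019). Towards a universality picture for the relaxation to equilibrium of kinetically constrained models. \emph{Ann. Probab.} \textbf{47} 324--361.

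\item Sudbury, A. and Lloyd, P. (1995). Quantum operators in classical probability theory: II. The concept of duality in interacting particle systems. \emph{Ann. Probab.} \textbf{23} 1816--1830.

\end{list}

\end{document}
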